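\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fY}{\mathfrak{Y}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ob}{\mathsf{o}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ch}{ch}
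\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{Cohomology of tautological bundles on moduli spaces of framed sheaves at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Carlsson expressed the equivariant Euler characteristic of
$\Sch_\mu(\cV)^*\otimes\Sch_\nu(\cV)\otimes\det(\cV)^k$ on the moduli space of framed rank $r$
sheaves on $\mathbb{P}^2$ as a trace of vertex operators, for sufficiently large $k$.
For every integer $k$ we construct a filtration of the cohomology complex whose first step has
this trace as its character. It gives a trace formula for all $k$, and shows that the original
formula holds if and only if $k>\mu_1-\nu_n-r$. We compute every cohomology group at the first
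level where that formula fails. For all $r,\mu,k$ we determine exactly which degrees carry
cohomology as $n=c_2$ and $\nu$ vary.
\end{abstract}

\section{Introduction}

Let $\cM_{r,n}$ be the moduli space of torsion-free sheaves on $\mathbb{P}^2$ of rank $r\geq1$ and
$c_2=n$, framed at infinity. It has a tautological bundle $\cV$ of rank $n$, with determinant
$\cL$, and an action of a torus $T$ with coordinates $z_1,z_2,w_1,\dots,w_r$. We keep the
conventions of \cite{C1}, and put
\[q=z_1z_2,\qquad M=(1-z_1)(1-z_2),\qquad W=w_1+\cdots+w_r.\]
For symmetric functions $f,g\in\Lambda$ and an integer $k$, called the level, set
\[(f,g)_{\cM_{r,n},k}=\sum_i(-1)^i\ch H^i\big(\cM_{r,n},\,f(\cV^*)\otimes g(\cV)\otimes\cL^k\big).\]
The main theorem of \cite{C1} says that, once $k$ exceeds an unspecified bound, this equals
\begin{equation}\label{trace}
\Tr_\Lambda\varphi_{(1-M)p_1}\,m_f^*\,\Gamma_+(W)\,\pi_n\,m_{e_n^k}\,\Gamma_-(q\overline W)\,m_g .
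\end{equation}
The notation is recalled in section \ref{prelim}. A bar inverts all variables.

The trace depends only on the symmetric Laurent polynomial $E=f(\overline X)g(X)\det(X)^k$ in
$X=x_1+\cdots+x_n$, and we call it $\rT_{r,n}(E)$. It makes sense for $k<0$, by moving $e_n^{-k}$
into $f$, and also for $r=0$. The rank zero trace turns out to control the error in Carlsson's
formula, through the rational function
\[\rT_d^*(h)=\overline{\rT_{0,d}(\overline h)}.\]
From now on $n\geq1$, the partitions $\mu,\nu$ have at most $n$ parts, and
\[k_0=\mu_1-\nu_n-r+1 .\]

\begin{thma}
\begin{itemize}
\item[a.] For all $f,g\in\Lambda$ and all $k\in\mathbb{Z}$,
\begin{multline*}
(f,g)_{\cM_{r,n},k}=\sum_{d=0}^n\frac{(-1)^{rd}}{(w_1\cdots w_r)^d}\,
(\rT_{r,n-d}\otimes\rT^*_d)\Big[f(\overline X+\overline Y)\,g(X+Y)\\
\times\det(X)^k\det(Y)^{k+r}\,
\Omega\big((1+q)(\overline W-\overline M\,\overline X)Y\big)\Big].
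\end{multline*}
Here $X$ has $n-d$ variables and $Y$ has $d$. Only the finitely many terms of total degree zero in
$Y$ contribute. The summand $d=0$ is \eqref{trace}.
\item[b.] For $f=s_\mu$ and $g=s_\nu$, the inner product equals \eqref{trace} if and only if
$k\geq k_0$.
\end{itemize}
\end{thma}

We obtain this as the Euler characteristic of a filtration, which also sees the individual
cohomology groups. A representation $E$ of $GL_n$ defines a bundle on $\cM_{r,n}$, denoted by the
same letter. Let $\sH_n(E)$ be its module of covariants on the scheme of solutions of the ADHM
equation. Its character is $\rT_{r,n}(E)$. Put
\begin{equation}\label{ad}
a_d=\sum_{j=1}^d(\mu_j-\nu_{n+1-j}-k),\qquad D=\{1\leq d\leq n: a_d\geq rd\}.
\end{equation}

\begin{thmb}
Let $E=\Sch_\mu(\cV)^*\otimes\Sch_\nu(\cV)\otimes\cL^k$ and $H^i=H^i(\cM_{r,n},E)$.
\begin{itemize}
\item[a.] If $k\geq k_0$, then $H^0=\sH_n(E)$ and $H^i=0$ for $i>0$.
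\item[b.] Let $k=k_0-1$. If $r=1$, then $H^i=0$ for $i>0$. If $r\geq2$, then as $T$-modules
\[H^i\cong\bigoplus_{\substack{b,c\geq0,\ d=b+c\leq n\\ (r-1)b+(r-2)c=i}}
\sH_{n-d}(E^{(d)})\otimes\det(W)^{-d}\otimes{\textstyle\bigwedge^b}R\otimes\Sym^c(qR),\]
where $R=\C[x,y]$ has character $M^{-1}$, and $E^{(d)}$ is the representation
$\Hom_{GL_d}(\det^{-r},E)$ of $GL_{n-d}$.
\item[c.] Let $k\leq k_0-2$ and $i>0$. Then
\begin{align*}
H^i&=0&&\text{unless $(r-2)d\leq i<a_d$ for some $d\in D$,}\\
H^i&\neq0&&\text{if $(r-2)d\leq i<rd$ for some $d\in D$.}
\end{align*}
\end{itemize}
\end{thmb}

The vanishing in part c is the best possible in terms of $r$, $\mu$ and $k$. If $\mu_1-k\leq r$,
parts a and b already cover every $n$ and $\nu$. The other cases are as follows.

\begin{thmc}
Fix $r,\mu,k$ with $\mu_1-k>r$, and let $i>0$. There exist $n$ and $\nu$ with
$H^i(\cM_{r,n},\Sch_\mu(\cV)^*\otimes\Sch_\nu(\cV)\otimes\cL^k)\neq0$ if and only if some $d\geq1$
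satisfies
\[rd\leq\mu_1+\cdots+\mu_d-kd,\qquad (r-2)d\leq i<\mu_1+\cdots+\mu_d-kd.\]
\end{thmc}

Two things are left open for $k\leq k_0-2$. We do not find the character of each $H^i$ separately.
For one fixed pair $(n,\nu)$, we do not decide which of the degrees $rd\leq i<a_d$ occur.

\subsection{}
The closest earlier work on the Euler characteristic is that of Negu\c{t} \cite{Ne1,Ne2}. His
contour integrals allow arbitrary Laurent polynomials, with the variables distributed between
contours near $0$ and near $\infty$. As an identity of characters, theorem A(a) should be regarded
as a trace form of such integrals. Cases of the uncorrected formula appear in \cite{C2,FM}, and
related wall-crossing formulas in \cite{OS}. For the cohomology in rank one, Haiman proved
vanishing for the tensor powers of $\cV$ \cite{H}, Scala treated exterior powers on any surface
\cite{Sc}, and Krug computed extension groups of tautological sheaves \cite{Kr}. Theorem B(a) can
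also be obtained by applying the quantization theorem of Teleman \cite{Te}, in the form of
\cite{HL}, to a Koszul complex. Our contribution concerns the range $k<k_0$, where that theorem
does not apply. It consists of the filtration, the necessity in A(b), and theorems B(b), B(c)
and C.

The proof resolves the stable locus in the space of all ADHM data by varieties of destabilizing
flags. This idea goes back to Van den Bergh's work on modules of covariants \cite{VdB}, and its
numerical counterpart is Reineke's inversion of the Harder--Narasimhan recursion \cite{Re}. We
group the flags by the codimension $d$ of their smallest member. Each group produces a complex
$\St_d$ on the stack of commuting $d\times d$ matrices. By repeating the construction on a Quot
scheme of large rank, we identify its cohomology with a Grothendieck dual. This gives theorem A and
the upper ends of the intervals. The lower ends come from the fact that $\St_d$ has nonzero fibers
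only at semisimple pairs.

\section{Preliminaries}\label{prelim}

We use plethystic notation, with $\Omega(A)=\exp\sum_{j\geq1}p_j(A)/j$, and we identify
representations with their characters. In \eqref{trace}, $m_f$ is multiplication by $f$ and $m_f^*$
is its adjoint for the Hall inner product. The operator $\Gamma_-(A)$ is multiplication by
$\Omega(Ap_1)$, and $\Gamma_+(A)$ is its adjoint. The operator $\varphi_{Ap_1}$ multiplies $p_\rho$
by $p_\rho(A)$, and $\pi_n$ projects onto the span of the $s_\lambda$ with at most $n$ parts. Since
\[(f,\pi_ng)=\frac1{n!}[X^0]\,f(\overline X)g(X)\prod_{i\neq j}(1-x_i/x_j),\]
taking the trace in the basis $p_\rho$ and using the Cauchy identity gives
\begin{equation}\label{ct}
\rT_{r,n}(E)=\frac1{n!}[X^0]\,E\;\Omega\big(W\overline X+q\overline WX+(1-M)X\overline X\big)
\prod_{i\neq j}(1-x_i/x_j).
\end{equation}

Let $V=\C^n$. Let $Z_n$ be the derived zero locus of $[B_1,B_2]+IJ$ in the space of
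\[(B_1,B_2,I,J)\in\End(V)^{\oplus2}\oplus\Hom(W,V)\oplus\Hom(V,W),\]
so that its ring of functions is a Koszul complex. The coordinates have character
$(z_1+z_2)V\overline V+W\overline V+q\overline WV$, and the equations have character
$qV\overline V$. Put $\fX_n=[Z_n/GL(V)]$. Omitting $J$ defines a derived stack $\fX'_n$, and
omitting both $I$ and $J$ defines the derived commuting stack $\fC_n$. Set
\[\sH_n(E)=R\Gamma(\fX_n,E),\qquad \sC_n(E)=R\Gamma(\fC_n,E).\]
By \eqref{ct} and Weyl's integration formula, their characters are $\rT_{r,n}(E)$ and
$\rT_{0,n}(E)$. The \emph{degree} of an irreducible representation is the weight of the scalar
matrices.

Call a subspace of $V$ \emph{admissible} if it contains the image of $I$ and is preserved by
$B_1,B_2$. A point is \emph{stable} if $V$ is its only admissible subspace. We use the following
facts.
\begin{itemize}
\item[(G1)] $Z_n$ is an ordinary scheme, and a complete intersection of dimension $n^2+2rn$. It is
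integral if $r\geq2$ \cite[Theorems 1.1, 1.2]{CB}. In particular $\sH_n(E)$ lies in cohomological
degree zero.
\item[(G2)] $\cM_{r,n}$ is the stable locus of $\fX_n$. It is smooth and connected of dimension
$2rn$, and its map to $Z_n/\!/GL(V)$ is projective and birational onto its image. The reduced fiber
over the origin is the punctual Quot scheme $P_n$, where $J=0$ and $B_1,B_2$ are nilpotent. If
$r=1$, then $J=0$ on all of $\cM_{1,n}$. See \cite{Nak,Ba}.
\item[(G3)] $\dim P_n=rn-1$ \cite{EL,Ba}.
\item[(G4)] $R\Gamma(\cM_{1,n},\bigwedge^b\cV)=\bigwedge^bR\otimes\Sym^{n-b}R$ as modules over
$\Sym^nR$, where $w_1=1$ \cite[formula (D)]{Sc}.
\end{itemize}

The stable locus $Q_n$ of $\fX_n'$ is the derived zero locus of $J$ in $\cM_{r,n}$, a derived
structure on the Quot scheme of $W\otimes R$. Its dualizing complex is the shifted determinant of
its cotangent complex,
\begin{equation}\label{omega}
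\omega_{Q_n}=\det(W)^n\otimes\cL^{-r}[rn].
\end{equation}
Let $A_n$ be the polynomial ring on the coefficients of the characteristic polynomials of $B_1$ and
$B_2$. Then $Q_n$ is proper over $\Spec A_n$, with fibers of dimension at most $rn-1$ by (G3). Let
$\D=R\Hom_{A_n}(-,\Omega^{2n}_{A_n}[2n])$. A free resolution shows that
$\ch\D K=\overline{\ch K}$ as rational functions.

We also need $D$-modules on such stacks, in the setting of stable $\infty$-categories
\cite{GR1,GR2}. Everything is $T$-equivariant. The category of $D$-modules depends only on the
reduced stack, but the functor $\ob$ to quasi-coherent complexes, which forgets the left $D$-module
structure, sees the derived structure. Let $\one$ be the dualizing $D$-module. Then $\ob\one=\cO$
and $\ob f^!=f^*\ob$, and $\ob$ commutes with direct image under open embeddings. Proper direct
images satisfy base change with $f^!$. The \emph{fiber} of a complex at a point will mean its
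$!$-restriction. For a proper map $\sigma$, the fiber of $\sigma_*\one$ at $x$ is the homology of
$\sigma^{-1}(x)$, with $H_i$ in degree $-i$.

Let $\sigma:\fY\to\fX$ be a proper representable map of quasi-smooth stacks, with normal complex
$\cN_\sigma=\mathrm{Cone}(T_\fY\to\sigma^*T_\fX)$. For a $D$-module $\cF$ on $\fY$, the complex
$\ob\sigma_*\cF$ has an exhaustive increasing filtration with graded pieces
\begin{equation}\label{order}
R\sigma_*\big(\ob\cF\otimes\Sym^j\cN_\sigma\otimes\det\cN_\sigma\big)[-\rk\cN_\sigma],\qquad j\geq0 .
\end{equation}
This is the filtration by infinitesimal neighborhoods of \cite[Chapter 9, \S5]{GR2}, combined with
base change and the projection formula. For smooth varieties it is the usual filtration by the
order of differential operators.

\section{Flags and Quot schemes}

Write $V=V_1\oplus V_2$ with $\dim V_2=d$. Put $L=V_1^*\otimes V_2$ and $L'=W^*\otimes V_2$, and
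define graded representations
\begin{align*}
N&=L[1]\oplus(z_1^{-1}+z_2^{-1})L\oplus L'\oplus q^{-1}L[-1],\\
N'&=qL[1]\oplus(z_1+z_2)L\oplus qL'\oplus L[-1].
\end{align*}
Both have degree one in $V_2$. Let $-a_d(E)$ be the lowest degree in $V_2$ that occurs in $E$. For
the bundle of theorem B, this agrees with \eqref{ad}.

\begin{thm}\label{filt}
For any finite-dimensional representation $E$ of $GL(V)$, there is a filtration
\[\sH_n(E)=F_0\to F_1\to\cdots\to F_n=R\Gamma(\cM_{r,n},E)\]
in which $\gr_d=F_d/F_{d-1}$ is a finite iterated extension of the complexes
\[\sH_{n-d}(E_1)\otimes\D\sC_d(E_2^*)[-rd-s].\]
Here $E_1\boxtimes E_2[-s]$ runs, with multiplicity, over the irreducible summands of degree zero
in $V_2$ of
\begin{equation}\label{summands}
E\otimes\det(L')\otimes\Sym(N\oplus N').
\end{equation}
For $d\geq1$, the complex $\gr_d$ is zero unless $a_d(E)\geq rd$, and all its pieces lie in degrees
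less than $a_d(E)$.
\end{thm}

\begin{proof}
\emph{The resolution.} For $S\subset\{0,\dots,n-1\}$, let $\sigma_S:\fY_S\to\fX_n$ be the proper
map that classifies flags of admissible subspaces whose set of dimensions is $S$. Forgetting
subspaces makes $S\mapsto\sigma_{S*}\one$ a cubical diagram. Let $\cT$ be its total cofiber, with
terms $\sigma_{S*}\one[|S|]$. Over the stable locus only $S=\emptyset$ contributes.

At an unstable point there is a smallest admissible subspace, of some dimension $m<n$. It can be
inserted into every flag, and it is the only admissible subspace of that dimension. So all edges in
the direction $m$ are isomorphisms over this point, and the fiber of $\cT$ vanishes there. Since
$\cT$ is holonomic, it is therefore the direct image of $\one$ from the stable locus, and
\[R\Gamma(\cM_{r,n},E)=R\Gamma(\fX_n,\ob\cT\otimes E).\]
Let $\cT_d$ be the total cofiber of the subcube $S\subset\{n-d,\dots,n-1\}$, and set
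$F_d=R\Gamma(\fX_n,\ob\cT_d\otimes E)$.

On $\fC_d$, flags of invariant subspaces give a similar cube, indexed by
$S\subset\{1,\dots,d-1\}$. Let $\St_d$ be its total cofiber, shifted by $[1]$. The construction is
$PGL_d$-equivariant, so the scalars act trivially on $\ob\St_d$. Put $\fY=\fY_{\{n-d\}}$, and
consider
\[\fX_n\xleftarrow{\ \sigma\ }\fY\xrightarrow{\ \tau\ }\fX_{n-d}\times\fC_d,\]
where $\tau$ takes the data on the admissible subspace $V_1$ and on $V_2=V/V_1$. Admissible flags
that begin with $V_1$ are the same as invariant flags in $V_2$. By base change,
\begin{equation}\label{grT}
\cT_d/\cT_{d-1}=\sigma_*\tau^!(\one\boxtimes\St_d).
\end{equation}

\emph{The graded pieces.} We give $\fY$ its natural derived structure. It is the zero locus of the
block triangular ADHM equation on block triangular data, divided by the parabolic group. The normal
complex of $\sigma$ consists of the omitted blocks of the Lie algebra, of the data, and of the
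equation, in degrees $-1,0,1$. Its differential involves only the diagonal blocks. So it is
$\tau^*\cN$, for a complex $\cN$ whose underlying graded representation is $N$. Its rank is $rd$
and its determinant is $\det L'$. By \eqref{order} and the projection formula, $\gr_d$ has an
increasing filtration with pieces
\begin{equation}\label{Gdj}
G_{d,j}=R\Gamma\big(\fX_{n-d}\times\fC_d,\ \ob\St_d\otimes\Sym^j\cN\otimes\det L'\otimes
R\tau_*\sigma^*E\big)[-rd].
\end{equation}

To compute $R\tau_*\sigma^*E$, we adjoin the off-diagonal coordinates and Koszul generators, and
take the Chevalley--Eilenberg complex of the unipotent radical. These new generators make up $N'$.
Hence, in each degree in $V_2$, the complex $R\tau_*\sigma^*E$ has a finite filtration whose
associated graded is the corresponding part of $E\otimes\Sym N'$. Only total degree zero in $V_2$
contributes to \eqref{Gdj}. So at most $a_d(E)-rd$ factors of $N\oplus N'$ occur, and
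$s\leq a_d(E)-rd$. The theorem now follows from the K\"unneth formula, once we show that
\begin{equation}\label{dual}
R\Gamma(\fC_d,\ob\St_d\otimes h)\cong\D\sC_d(h^*),\quad\text{and that this lies in degrees }\leq-1 .
\end{equation}

\emph{The duality.} We may take $h$ irreducible of degree zero, since both sides vanish in other
degrees. Everything above applies to $Q_d\subset\fX'_d$, with the summand $qL'$ omitted from $N'$.
The complex $\St_d$ does not depend on $r$. Choose $r$ larger than $\sum_i|\xi_i|$ for every weight
$\xi$ of $h$. Note that the functions on $\fX'_m$ have nonpositive degree in $V$, and that those of
degree zero are the functions on $\fC_m$.

For $E=h^*$, every step of the filtration after the first vanishes. So
\begin{equation}\label{Qpos}
R\Gamma(Q_d,h^*)=\sC_d(h^*).
\end{equation}
Now take $E=h\otimes\det^{-r}$. In a step $d'<d$, every $E_1$ has negative degree, and so has no
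cohomology on $\fX'_{d-d'}$. In the step $d'=d$, only $\Sym^0$ occurs. With \eqref{omega}, this
gives
\begin{equation}\label{Qneg}
R\Gamma(Q_d,h\otimes\omega_{Q_d})=R\Gamma(\fC_d,\ob\St_d\otimes h).
\end{equation}
The left sides of \eqref{Qpos} and \eqref{Qneg} are exchanged by $\D$, by Grothendieck duality. The
cohomology sheaves of $\omega_{Q_d}$ lie in degrees $\leq-rd$, and the fibers over $\Spec A_d$ have
dimension at most $rd-1$. This proves \eqref{dual}.
\end{proof}

The filtration is linear over the invariant functions on $Z_n$. An invariant function of block
triangular data depends only on the diagonal blocks, so these functions act on the pieces through
the direct sum map.

We need three further facts about $\St_d$. The first amounts to the derived Harish-Chandra
isomorphism proposed in \cite{BFR}, which has a short proof here.

\begin{lemma}\label{triv}
We have $H^0\sC_d(\C)=\Sym^dR$. As a module over this ring, the cohomology of $\D\sC_d(\C)$ is
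\[\bigoplus_{b+c=d}{\textstyle\bigwedge^b}R\otimes\Sym^c(qR)\,[b+2c].\]
\end{lemma}

\begin{proof}
For trivial $h$ we may take $r=1$ in \eqref{Qpos}. By (G2), the Koszul complex of $J$ then has zero
differential. So (G4) gives
\[\sC_d(\C)=\bigoplus_{b+c=d}q^b\,{\textstyle\bigwedge^b}R\otimes\Sym^cR\,[b].\]
Each summand is an isotypic part of $R^{\otimes d}$ for $S_b\times S_c$. Now use
$\D R^{\otimes d}=q^dR^{\otimes d}[2d]$, which is $S_d$-equivariant because permutations preserve
the volume form of $(\C^2)^d$.
\end{proof}

The second uses the flag schemes of \cite{Ne1}.

\begin{lemma}\label{top}
Let $n\geq2$, let $h$ be a nontrivial irreducible representation of $GL_n$ of degree $-e\leq0$, and
put $E=h\otimes\det^{-r}$. Then $H^{rn-1}(\cM_{r,n},E)\neq0$. If $e=0$, then also
$H^{-1}\D\sC_n(h^*)\neq0$.
\end{lemma}

\begin{proof}
We ignore the torus. Let $\fn$ be the space of strictly upper triangular matrices. Consider the
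stable triples $(B_1,B_2,I)$ with $B_1,B_2\in\fn$, and take the derived zero locus of
$[B_1,B_2]\in[\fn,\fn]$. Let $\widetilde P$ be its quotient by the Borel subgroup. It maps
properly to $Q_n$, with image in $P_n$, and
\[\omega_{\widetilde P}=\cL^{-r}\otimes\C_{-\theta}[rn-1],\]
where $\theta$ is the sum of the simple roots $\alpha_i$.

Subtract $e$ from the last entry of the highest weight of $h^*$. The result is a nonzero dominant
weight $\beta$ of degree zero, so $\beta=\sum c_i\alpha_i$ with all $c_i\geq1$. Let $v$ be a
highest weight vector of $\Sch_\beta V$. By Pieri's rule there is a surjection
$\mathrm{pr}:\Sch_\beta V\otimes\Sym^eV\to h^*$. For a fixed $0\neq w\in W$, the formula
\[s=\prod_i(B_1)_{i,i+1}^{\,c_i-1}\cdot\mathrm{pr}\big(v\otimes(Iw)^e\big)\]
defines a section of $h^*\otimes\C_{-\theta}$ on $\widetilde P$. It is nonzero when $B_1$ is
regular and $I$ is general, because $v\otimes\Sym^eV$ generates the tensor product.

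The trace of $s$ is a class in $H^{rn+1}_{P_n}(\cM_{r,n},K\otimes E^*)$, where $K$ is the canonical
bundle. If $B_1\in\fn$ is regular, then it determines the flag, and
$\operatorname{ad}B_1:\fn\to[\fn,\fn]$ is onto. So over the open set where $B_1$ is regular,
$\widetilde P$ is smooth and maps isomorphically onto $P_n$. There the trace is the standard
injection $K_{P_n}\to\cH^{rn+1}_{P_n}(K)$. Hence the class is nonzero.

By local duality, this class is a nonzero functional on $H^{rn-1}(\cM_{r,n},E)$. It factors through
restriction to $\widetilde P$, and so through $H^{rn-1}(Q_n,E)$. Taking $r$ large in \eqref{Qneg}
gives the last statement.
\end{proof}

\begin{lemma}\label{fiber}
The fiber of $\St_d$ at an $R$-module $U$ of length $d$ vanishes unless $U$ is semisimple. If $U$
is semisimple with multiplicities $m_p$, $p\in\C^2$, the fiber lies in degrees $\geq-\sum m_p^2$.
\end{lemma}

\begin{proof}
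The fiber has terms $H_*(\Phi_S)[|S|+1]$, where $\Phi_S$ is the variety of flags of submodules
$(U_s)_{s\in S}$. If $U$ is semisimple, then $2\dim\Phi_S\leq\sum m_p(m_p-1)$ and $|S|+1\leq d$.
This gives the bound.

Otherwise the socle $U^0$ is a proper submodule, and we adapt the usual contraction of a submodule
lattice. The function
\[\phi=\sum_{s\in S}\dim U_s/(U_s\cap U^0)\]
is lower semicontinuous, and does not increase when members of the flag are forgotten. So it
filters the cube by closed subcubes. The quotients are the cubes of one-point compactifications of
its level sets.

Define the type of a flag to be the list of pairs $(s,\dim U_s\cap U^0)$, over the members not
contained in $U^0$. The type is locally constant on each level set. Forgetting a member contained in
$U^0$ preserves the type, and forgetting any other member lowers $\phi$. So each quotient cube is a
wedge of cubes indexed by types.

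Fix a type. Let $U'$ be the first member not contained in $U^0$, or $U$ itself if there is none.
The number $m=\dim U'\cap U^0$ is determined by the type, and $0<m<\dim U'$. A member of dimension
$m$ must equal $U'\cap U^0$, and this submodule can always be inserted. So the edges in the
direction $m$ are homeomorphisms, and the total cofiber vanishes.
\end{proof}

\section{Moduli spaces of sheaves}

We begin with the Euler characteristic.

\begin{proof}[Proof of theorem A]
Let $X$ and $Y$ be the characters of $V_1$ and $V_2$. Then
\[\ch(N\oplus N')=(1+q)(\overline W-\overline M\,\overline X)Y,\qquad
\ch\D\sC_d(h^*)=\rT_d^*(h).\]
So part a is the character of theorem \ref{filt}. If $k\geq k_0$, then $a_d\leq da_1<rd$ for all
$d\geq1$, and only $F_0$ survives. This proves one direction of part b, and also theorem B(a).

For the converse, set $w_j=1$ and $z_1=z_2=z$, and let $z\to1$ from below. For $|u|=1$, both
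$|1-u|$ and $|1-z^2u|$ are at most $2|1-zu|$. Now \eqref{ct} shows that $\rT_{0,d}(h)$ is
$((1-q)/M)^d$ times the integral of a bounded function over the unit torus. So $\rT_{0,d}(h)$ and
$\rT^*_d(h)$ have poles of order at most $d$ at $z=1$.

By (G2) and the theory of Hilbert series, there are constants $v_m>0$ such that
\[\chi(\cM_{r,m},E_1)=(v_m\rk E_1+o(1))\,(1-z)^{-2rm}\]
for every equivariant virtual bundle $E_1$. The same estimate holds for $\rT_{r,m}(E_1)$, by part a
and induction on $m$. Indeed, the summand of index $d\geq1$ has a pole of order at most
$2r(m-d)+d<2rm$.

For $m=n$, these bounds decrease strictly with $d$. Since $\rT^*_1(1)=(q-1)/M$, the summand $d=1$
attains its bound provided that the number
\[[y^0]\ E(1,\dots,1,y)\,y^r(1-y)^{-2r}\]
is nonzero. If $k<k_0$, then $E$ has a weight whose last entry is $-a_1\leq-r$, so this number is
positive. Hence the sum over $d\geq1$ is nonzero.
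\end{proof}

\begin{proof}[Proof of theorem B(b)]
All entries of the weights of $E$ are now at least $-r$. So the part of \eqref{summands} of degree
zero in $V_2$ is $E^{(d)}\otimes\det(W)^{-d}$, and
\[\gr_d=\sH_{n-d}(E^{(d)})\otimes\det(W)^{-d}\otimes\D\sC_d(\C)[-rd].\]
By lemma \ref{triv}, its cohomology is the part of the stated formula with $b+c=d$. If $r=1$, it
lies in degrees $\leq0$.

Let $r\geq2$. By (G1), $H^*(\gr_d)$ is a finitely generated torsion-free module on the integral
scheme $Z_{n-d}/\!/GL_{n-d}\times\Sym^d\C^2$. The dimension $2r(n-d)+2d$ of this scheme decreases
strictly with $d$. Its direct sum map to $Z_n/\!/GL_n$ is finite, being a map of cones in which
only the vertex goes to the vertex. Suppose by induction that $H^*(F_{d-1})$ is an iterated
extension of the $H^*(\gr_{d'})$ with $d'<d$. Then it has no nonzero submodule of dimension
$\leq 2r(n-d)+2d$. So the connecting map $H^i(\gr_d)\to H^{i+1}(F_{d-1})$ is zero, which completes
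the induction.
\end{proof}

The vanishing in part c needs a dimension count. For a point of $Z_n$ and $p=(p_1,p_2)\in\C^2$, let
$t_p$ be the dimension of the cokernel of
\[(B_1-p_1,\ B_2-p_2,\ I):V\oplus V\oplus W\to V.\]
The sum of these cokernels is the largest semisimple quotient of $V$ by an admissible subspace. Put
\[\gamma(t)=rt+\min\big(t^2,(t^2+r^2)/2\big).\]

\begin{lemma}\label{codim}
The locus in $Z_n$ where the nonzero numbers $t_p$ are $t_1,\dots,t_l$ has codimension at least
$\sum_j(\gamma(t_j)-2)$.
\end{lemma}

\begin{proof}
It suffices to show that prescribing values $t_j\geq0$ at $l$ fixed points has codimension at least
$\sum\gamma(t_j)$. We use induction on $n$, and may assume $t=\sum t_j>0$. Let $V'$ be the kernel
of the map onto the sum of the $l$ cokernels. Let $n'=n-t$, and let $t'_j$ be the corresponding
numbers for the data on $V'$.

The choice of $V'$ and of the decomposition of $V/V'$ depends on $n't+t^2-\sum t_j^2$ parameters.
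The data on $V'$ depend on at most $n'^2+2rn'-\sum\gamma(t'_j)$ parameters. The remaining blocks of
$B_1,B_2,J$ consist, for each $j$, of $t_j$ vectors in the kernel of a map
$V'\oplus V'\oplus W\to V'$ of corank $t'_j$. They contribute $\sum t_j(n'+r+t'_j)$. So the
codimension is at least
\[\sum_j\big(\gamma(t'_j)+t_j^2+rt_j-t_jt'_j\big).\]

It remains to check that $\gamma(b)+a^2-ab\geq\gamma(a)-ra$ for $a,b\geq0$. If $b>r$, the left side
is $rb+\frac12(a-b)^2+\frac12(a^2+r^2)$, which is enough. If $b\leq r$, it is $a^2+b(r+b-a)$. For
$a\leq r$ this is at least $a^2$. For $a>r$ it is at least
$a^2-\frac14(a-r)^2\geq\frac12(a^2+r^2)$.
\end{proof}

\begin{proof}[Proof of the vanishing in theorem B(c)]
The argument works for every $k$. Let $i>0$ lie in none of the intervals. If $i\geq a_d$ for all
$d\in D$, we are done by theorem \ref{filt}. Otherwise let $c$ be the least element of $D$ with
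$i<a_c$. Then $i<(r-2)c$ and $H^i(F_{c-1})=0$. Since $a_d/d$ is nonincreasing, $D$ is an initial
segment. So $i\geq a_{c-1}\geq r(c-1)$, where $a_0=0$, and therefore $r>2c$. It is enough to show
that $\ob\cF$ lies in degrees $\geq(r-2)c$, where $\cF$ is the pullback of $\cT/\cT_{c-1}$ to $Z_n$.

Stratify $Z_n$ by smooth connected subvarieties $Z$, such that the multiset of nonzero $t_p$ is
constant on $Z$, and the cohomology of the $!$-restriction of $\cF$ to $Z$ consists of flat
connections. A flat connection on $Z$ extends to a vector bundle on the formal neighborhood of $Z$.
So the local cohomology of $\ob\cF$ along $Z$ is locally an iterated extension of copies of
$R\Gamma_Z\cO_{Z_n}$, shifted according to the degrees of the fiber of $\cF$. By (G1), $Z_n$ is
Cohen--Macaulay, so $R\Gamma_Z\cO_{Z_n}$ lies in degrees $\geq\codim Z$. We are reduced to showing
that
\begin{equation}\label{goal}
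\text{the fibers of $\cF$ on $Z$ lie in degrees }\geq(r-2)c-\codim Z .
\end{equation}

The admissible subspaces with semisimple quotient of multiplicities $m_p$ form a product of
Grassmannians, of dimension $\sum m_p(t_p-m_p)$. By \eqref{grT} and lemma \ref{fiber}, the fiber of
$\cT_d/\cT_{d-1}$ therefore vanishes unless $d\leq\sum t_p$, and it lies in degrees
\[\geq-\max\sum_pm_p(2t_p-m_p).\]
The maximum is over $0\leq m_p\leq t_p$ with $\sum m_p=d$.

Suppose first that all $t_p\leq r$. If the fiber of $\cF$ is nonzero, then $\sum t_p\geq c$, and
the fiber lies in degrees $\geq-\sum t_p^2$. By lemma \ref{codim},
\[\codim Z-\sum t_p^2\geq\sum_{t_p>0}(rt_p-2)\geq(r-2)c.\]
Suppose next that $t=\max t_p>r$. The point is unstable, so the fiber of $\cF$ is that of
$\cT_{c-1}[1]$. It lies in degrees $\geq-2(c-1)t-1$. Since $\codim Z\geq rt+r^2-2$ and $r>2c$,
\[\codim Z-2(c-1)t-1\geq r^2\geq(r-2)c.\]
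This proves \eqref{goal} in both cases.
\end{proof}

For the nonvanishing we use the factorization property of $\cM_{r,n}$, as in \cite{BFG}.

\begin{lemma}\label{fact}
Let $n=\sum n_j$, and let $E_1\boxtimes\cdots\boxtimes E_l$ be an irreducible summand of the
restriction of $E$ to $\prod GL_{n_j}$. If $H^{i_j}(\cM_{r,n_j},E_j)\neq0$ for all $j$, then
$H^{i_1+\cdots+i_l}(\cM_{r,n},E)\neq0$.
\end{lemma}

\begin{proof}
It suffices to treat $l=2$. Make the \'etale base change that splits the characteristic polynomial
of $B_1$ into coprime factors of degrees $n_1$ and $n_2$. Then $V=V_1\oplus V_2$. The diagonal
blocks satisfy the ADHM equation, and the other two equations determine the off-diagonal blocks of
$B_2$ uniquely.

Admissible subspaces of $V$ are exactly the sums $U_1\oplus U_2$ of admissible subspaces. Indeed,
the map $V_2\to V_1/U_1$ induced by $B_2$ commutes with $B_1$, so it vanishes, and likewise with
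the indices exchanged. Thus the base change is the open set of $\cM_{r,n_1}\times\cM_{r,n_2}$ where
the two spectra of $B_1$ are disjoint. The support of each $H^{i_j}$ is nonempty and invariant under
adding scalars to $B_1$, so their tensor product is nonzero over this open set. Now apply flat base
change and the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of the nonvanishing in theorem B(c)]
We have $\cM_{r,1}=\C^2\times T^*\mathbb{P}^{r-1}$, and the cohomology of $\cL^{-a}$ on it is
$R\otimes\bigoplus_jH^*(\mathbb{P}^{r-1},\Sym^jT_{\mathbb{P}^{r-1}}(-a))$. Let $a\geq r$. The term
$j=0$ gives $H^{r-1}\neq0$. If $r\geq2$, the term $j=a-r+1$ gives $H^{r-2}\neq0$, by the Euler
sequence.

The representation $E$ contains $\Sch_\lambda V$, where $\lambda_j=\nu_j-\mu_{n+1-j}+k$. Fix
$d\in D$, and put $\beta=(\lambda_{n-d+1}+r,\dots,\lambda_n+r)$. Its sum is $|\beta|=rd-a_d\leq0$,
and its last entry $r-a_1$ is negative. By (G2), every nonzero bundle on $\cM_{r,n-d}$ has a
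nonzero section. So by lemma \ref{fact} we may assume that $n=d$ and
$E=\Sch_\beta V\otimes\det^{-r}$.

The weight $\xi$ with sum $|\beta|$ whose entries differ by at most one occurs in $\Sch_\beta V$,
and it has no positive entry. Lemma \ref{fact} with all $n_j=1$ gives every positive degree from
$(r-2)d$ to $(r-1)d$.

Now let $2\leq m\leq d$. If $|\beta|<0$, order $\xi$ so that its first entry is negative. If
$|\beta|=0$, replace $\xi$ by $(1,-1,0,\dots,0)$, which occurs because $\beta\neq0$. In both cases
$\xi$ occurs in a summand for $GL_m\times GL_1^{d-m}$ whose first factor is nontrivial of degree
$\leq0$, and whose other factors have degree $\leq0$. Lemmas \ref{top} and \ref{fact} give the
degree
\[rm-1+(r-1)(d-m)=(r-1)d+m-1.\]
These are the remaining degrees up to $rd-1$.
\end{proof}

\begin{proof}[Proof of theorem C]
Write $b_d=\mu_1+\cdots+\mu_d-kd$. Since $a_d\leq b_d$ for all $n$ and $\nu$, the vanishing proved
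above shows that the condition is necessary. If the condition holds with $i<rd$, apply theorem B(c)
with $\nu=\emptyset$ and $n$ large.

So assume $rd\leq i<b_d$, and take $d$ minimal with this property. Then $\mu_d>k$, and we may
choose a partition $\alpha\subset(\mu_1-k,\dots,\mu_d-k)$ of size $i+1$. Put $e=i+1-rd>0$ and
\[n=m+d,\qquad\lambda=(\underbrace{l,\dots,l}_m,-\alpha_d,\dots,-\alpha_1),\]
with $m$ and $l$ large. Since $\lambda_j\geq k-\mu_{n+1-j}$ for all $j$, Pieri's rule shows that
$\Sch_\lambda V$ is a summand of $\Sch_\mu V^*\otimes\Sch_\nu V\otimes\det^k$ for some $\nu$. We
will show that $H^i(\cM_{r,n},\Sch_\lambda\cV)\neq0$ for arbitrarily large $l$.

For $l>|\alpha|$, the filtration of theorem \ref{filt} ends with the piece $G_{d,e}$ of
\eqref{Gdj}, and all its pieces lie in degrees $\leq i$. So our group surjects onto $H^i(G_{d,e})$.
Only the part of $R\tau_*\sigma^*\Sch_\lambda V$ of lowest degree in $V_2$ contributes to
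$G_{d,e}$, and this part is $\det(V_1)^l\otimes\Sch_\alpha V_2^*$. By \eqref{dual}, $\ob\St_d$ lies
in degrees $\leq-1$. Right exactness of the tensor product gives
$H^i(G_{d,e})=\Gamma(\fX_m,\cG\otimes\cL^l)$, where
\[\cG=\Big(\cH^{-1}(\ob\St_d)\otimes{\textstyle\bigwedge^e}\cH^1(\cN)\otimes
\Sch_\alpha V_2^*\otimes\det L'\Big)^{GL(V_2)}\]
is a quasi-coherent sheaf on $\fX_m$. Every stable point lies in an affine open subset of
$\cM_{r,m}$ which is the nonvanishing locus of a section of $\cL$ on $\fX_m$. So it suffices to
find a stable point at which the ordinary fiber of $\cG$ is nonzero.

Take $J=0$, and let $V_1$ be the cyclic module which is the sum of $R/(x^d,y^d)^e$ and enough
reduced points away from the origin to have length $m$. Over this point,
$\cH^1(\cN)=\Ext^2_R(V_1,V_2)$. Reduce modulo the ideal $A_d^+$ of elements of $A_d$ without
constant term. Then $x^d$ and $y^d$ kill $V_2$, by the Cayley--Hamilton theorem. The module
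$R/(x^d,y^d)^e$ has a free resolution $R^e\to R^{e+1}\to R$ whose first map has entries $0$, $x^d$
and $-y^d$. So $\cH^1(\cN)$ acquires the summand $V_2^{\oplus e}$, and its $e$-th exterior power
acquires the summand $V_2^{\otimes e}$. The fiber of $\cG$ therefore surjects onto $K/A_d^+K$,
where
\[K=H^{-1}\D\sC_d(h^*),\qquad h=V_2^{\otimes e}\otimes\Sch_\alpha V_2^*\otimes\det(V_2)^r .\]

The representation $h$ has degree zero. If $d\geq2$, it has a nontrivial summand, so $K\neq0$ by
lemma \ref{top}. If $d=1$, then $K\neq0$ by lemma \ref{triv}. Since $K$ is a finitely generated
graded $A_d$-module, Nakayama's lemma gives $K/A_d^+K\neq0$.
\end{proof}

\section{Examples}

\emph{Example.} Let $r=n=1$, $f=p_1$, $g=1$ and $k=0$, so that $k_0=1$. The moduli space is $\C^2$,
and the inner product is $1/(w_1M)$. The trace \eqref{trace} is $q/(w_1M)$, and the summand $d=1$
of theorem A supplies the missing $(1-q)/(w_1M)$.

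\emph{Example.} For $f=g=1$, the trace computes the partition function at level $k$ exactly when
$k>-r$. At the next level, lemma \ref{triv} gives
\[\chi(\cM_{r,n},\cL^{-r})=\sum_{d=0}^n\frac{(-1)^{rd}}{(w_1\cdots w_r)^d}\,
h_d\Big(\frac{q-1}{M}\Big)\,\rT_{r,n-d}({\det}^{-r}).\]
For $r\geq2$, theorem B(b) shows that $H^i(\cM_{r,n},\cL^{-r})\neq0$ if and only if
$(r-2)d\leq i\leq(r-1)d$ for some $0\leq d\leq n$. Gaps persist at lower levels. By theorem B(c),
the bundle $\cL^{-11}$ on $\cM_{10,n}$ has no cohomology in degrees $1$--$7$, $11$--$15$ or
$22$--$23$, for any $n$. For $n\geq3$ it has cohomology in all the degrees $8$--$9$, $16$--$19$ and
$24$--$29$.

\emph{Example.} At level $k=0$, the case singled out in \cite{C1}, the trace formula holds for
$f=s_\mu$ and all $g$ if and only if $\mu_1<r$. For $i>0$, theorems B and C show that
$H^i(\cM_{r,n},\cV^{*\otimes a}\otimes\cV^{\otimes b})$ is nonzero for some $n$ and $b$ if and only
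if $a\geq r$ and $r-2\leq i<a$.

\end{document}
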